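\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\KSp}{KSp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Is}{Is}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\mtrx}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smtrx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

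\title{Symmetric spaces of symplectic groups over Hermitian algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alessandrini, Berenstein, Retakh, Rogozinnikov and Wienhard described four models and a compactification of the symmetric space of $\Sp_2$ over a Hermitian algebra, and over its complexification. We prove both theorems by one short argument with positive definite matrices. It uses no Jordan algebras, no Lie algebras and no generators of the group.

We also determine the exact range of validity of these theorems. Two algebras, of dimensions $2$ and $4$, must be excluded as direct factors, and in the complexified case the closed orbit of the compactification is not always unique.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A point of the hyperbolic plane can be given as a complex structure on $\R^2$, as a line in $\CC^2$, as a point of the disk, or as a point of the upper half-plane. Hyperbolic $3$-space has four similar descriptions in terms of quaternions. The main result of Alessandrini, Berenstein, Retakh, Rogozinnikov and Wienhard \cite[Theorems~1.4 and~1.5]{ABRRW} extends both lists to the symmetric spaces of the groups $\Sp_2$ over Hermitian algebras and their complexifications.

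Their proof first develops positivity in Hermitian algebras. This takes the spectral theory of formally real Jordan algebras, a classification in rank one, an induction on the rank and a connectedness argument. Maximal compact subgroups are then found using Lie algebras, the M\"obius action is checked on generators, and each model is constructed twice. We replace this by three steps.

\begin{enumerate}
\item A computation with idempotents and a trace turns the anti-involution into the transposition of real matrices. This settles positivity in all the auxiliary algebras at once.
\item Both cases concern an algebra $R$ and an extension $B=R\oplus Re$ with $e^2=-1$. No step needs $e$ to be central, so one argument covers both.
\item Each model arises by writing the same line in $B^2$ as a graph. Since a map is determined by its graph, we compute only one stabilizer, and the M\"obius actions need no verification.
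\end{enumerate}

The matrix techniques are classical. Triangular matrices and the Cayley transform are used as in Siegel's work \cite{Siegel}, and square roots in a group closed under transposition as in \cite{Mostow}. The link between positive trace forms and maximal compact subgroups goes back to Weil \cite{Weil}; for the condition $\sigma(a)a\neq0$ used below, see \cite{Munn}. Neretin \cite[\S\S1--2]{Neretin} gives ball and half-space models for the classical series one at a time, including a quaternionic half-space for $\Sp(2n,\CC)$. Andruchow, Corach and Recht \cite{ACR} relate the disk and the half-space of a $C^*$-algebra by means of an indefinite Hermitian form. The models of \cite{ABRRW} are developed further in \cite{HKRW}, which quotes the positivity theory from there, and in \cite{Rog}, which again uses Jordan algebras. The models, the form $h$ and the matrices $T$ and $g_z$ below are those of \cite{ABRRW}. What we contribute is the shorter route and Theorem~\ref{thm:sharp}.

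\subsection{Hermitian algebras and their symplectic groups}

All algebras are real, unital, associative and finite-dimensional. Let $A$ be a semisimple algebra with an $\R$-linear anti-involution $\sigma$, and let $A^\sigma$ be the space of its fixed, or \emph{symmetric}, elements. The pair $(A,\sigma)$ is \emph{Hermitian} if $x^2+y^2=0$ with $x,y\in A^\sigma$ forces $x=y=0$.

Put $A_\CC=A\otimes\CC\subset A_\HH=A\otimes\HH$. We use one notation for two cases:
\[
\begin{array}{l|cccc}
 & R & B & e & \tau\colon R\to R\\ \hline
\text{real case} & A & A_\CC & i & \text{identity}\\
\text{complex case} & A_\CC & A_\HH & j & \text{complex conjugation}
\end{array}
\]
The anti-involution of $A$ has an extension to $B$ that fixes $i$ (and $j$), still denoted $\sigma$, and an extension $*$ that negates $i$ (and $j$). In \cite{ABRRW} these are called $\sigma_\CC,\bar\sigma_\CC$ in the real case and $\sigma_0,\sigma_1$ in the complex case. Both preserve $R$ and commute there with $\tau$. For $r\in R$ we have
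\begin{equation}\label{eq:rules}
\begin{gathered}
B=R\oplus Re,\qquad e^2=-1,\qquad \sigma(e)=e=-e^*,\\
er=\tau(r)e,\qquad r^*=\sigma(\tau(r)),\qquad r^*e=e\sigma(r).
\end{gathered}
\end{equation}
On columns and matrices, $\sigma$ and $\tau$ act entrywise, whereas $*$ also transposes. The cones $R_+$ and $B_+$ consist of the nonempty sums of squares of invertible $*$-fixed elements of $R$ and of $B$.

On the right $B$-module $B^2$ consider the forms
\[
\omega(v,w)=\sigma(v)^T\Omega w,\qquad h(v,w)=v^*e\Omega w,\qquad\text{where }\Omega=\mtrx{0}{1}{-1}{0}.
\]
The groups we study are
\[
G=\Sp_2(R,\sigma)=\{g\in\Mat_2(R)\mid\sigma(g)^T\Omega g=\Omega\},\qquad K=\{g\in G\mid g^*g=1\}.
\]
Thus $K$ is the group $\KSp_2(A,\sigma)$, respectively $\KSp_2^c(A_\CC,\sigma_\CC)$, of \cite{ABRRW}.

A vector in $R^2$ or $B^2$ is \emph{regular} if it is a column of an invertible $2\times2$ matrix over the same algebra. The submodule it generates is then a \emph{line}. We write $\PP(\Is(\omega))$ for the space of lines $xR\subset R^2$ with $\omega(x,x)=0$. An $R$-valued $*$-sesquilinear form $\beta$ on $R^2$ is an \emph{inner product} if $\beta(y,x)=\beta(x,y)^*$ for all $x,y$, and $\beta(x,x)\in R_+$ for regular $x$. A \emph{structure} on $R^2$ is an additive map $J$ with $J(xr)=J(x)\tau(r)$ and $J^2=-\Id$. It is a complex structure in the real case and a quaternionic structure in the complex case.

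\subsection{Models of the symmetric space}

\begin{df}
A \emph{split factor} of $(A,\sigma)$ is a $\sigma$-stable direct factor isomorphic to $\Mat_2(\R)$ or to its diagonal subalgebra $\R\times\R$, with the anti-involution $x\mapsto\Tr(x)-x$.
\end{df}

\begin{theorem}\label{thm:main}
Let $(A,\sigma)$ be a semisimple Hermitian algebra without split factors. In both the real and the complex case, $K$ is a maximal compact subgroup of $G$, and $G/K$ is $G$-equivariantly homeomorphic to each of the following spaces:
\begin{enumerate}
\item the complex, respectively quaternionic, structure model
\[\mathfrak C=\{J\text{ structure on }R^2\mid\omega(J\cdot,\cdot)\text{ is an inner product}\};\]
\item the projective model $\mathfrak P=\{vB\mid v\in B^2\text{ regular},\ \omega(v,v)=0,\ h(v,v)\in B_+\}$;
\item the precompact model $\mathring D=\{c\in B^\sigma\mid 1-c^*c\in B_+\}$;
\item the upper half-space model $\mathfrak U=\{x+ye\mid x\in R^\sigma,\ y\in R_+\}$.
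\end{enumerate}
Here $G$ acts on $\mathfrak C$ by conjugation, on $\mathfrak P$ linearly, and on $\mathring D$ and $\mathfrak U$ by M\"obius transformations. Equivariant homeomorphisms from $\mathfrak C$, $\mathring D$ and $\mathfrak U$ onto $\mathfrak P$ are given by
\[
J\mapsto\{x+J(x)e\mid x\in R^2\},\qquad c\mapsto(c+e,\,ec+1)^TB,\qquad z\mapsto(z,1)^TB.
\]
The closure $D$ of $\mathring D$ in $B^\sigma$ is compact, the action of $G$ extends continuously to $D$, and $\PP(\Is(\omega))$ embeds equivariantly in $D\setminus\mathring D$ as a closed orbit.
\end{theorem}

In the real case $h(v,v)=i\omega(\bar v,v)$, and $c^*=\bar c$ for $c\in B^\sigma$, so these are the models of \cite[Theorem~1.4]{ABRRW}. The complex case gives those of \cite[Theorem~1.5]{ABRRW}.

The wording there differs from ours in two places. Split factors are not excluded, although both split algebras are Hermitian because their symmetric elements are scalars. Also, $\PP(\Is(\omega))$ is called \emph{the} closed orbit. The next theorem shows that the exclusion is necessary, and proves uniqueness whenever it holds. Together, our two theorems prove the original statements in every case in which they are true.

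\begin{theorem}\label{thm:sharp}
Let $(A,\sigma)$ be a semisimple Hermitian algebra.
\begin{enumerate}
\item If $A$ has a split factor, then in both cases $K$ is not compact and $\mathring D$ is not precompact.
\item Suppose $A$ has no split factor. In the real case $\PP(\Is(\omega))$ is the only closed orbit in $D$. In the complex case it is the only one if and only if the center of $A$ is a product of copies of $\R$.
\end{enumerate}
\end{theorem}

We use the spectral theorem for real symmetric matrices, with the consequence that the positive square root of a positive definite matrix is a polynomial in that matrix and depends continuously on it. We also use Wedderburn's theorem \cite[\S\S2--3]{Lam}: a semisimple algebra is a product of matrix algebras over division algebras, its modules are direct sums of simple ones, and there is one simple module for each factor. No result of \cite{ABRRW} is used.

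\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec:algebras} realizes Hermitian algebras by matrices. Section~\ref{sec:groups} treats the group $K$ and the isotropic lines. Section~\ref{sec:models} constructs the models and completes the proof of Theorem~\ref{thm:main}. Appendix~\ref{app:sharp}, which that proof does not need, contains the proof of Theorem~\ref{thm:sharp}.

\section{Hermitian algebras as matrix algebras}\label{sec:algebras}

In Sections~\ref{sec:algebras}--\ref{sec:models}, $(A,\sigma)$ is a semisimple Hermitian algebra without split factors.

\subsection{Positivity of the trace form}

\begin{lemma}\label{lem:proper}
If $a\in A$ is nonzero, then $\sigma(a)a\neq0$.
\end{lemma}

\begin{proof}
A symmetric element with square zero vanishes. In particular, $\sigma(x)x=0$ implies $x\sigma(x)=0$.

Suppose that $\sigma(a)a=0$ and $a\neq0$. A minimal right ideal inside $aA$ is generated by an idempotent $f$, and $fAf$ is a division algebra. Put $f'=\sigma(f)$. Then $f'f=0$, hence $ff'=0$, and $p=f+f'$ is a nonzero symmetric idempotent. We show that $pA$ is a split factor.

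Let $x\in fA(1-p)$. Then $x^2=\sigma(x)x=0$, so $(x+\sigma(x))^2=0$, and therefore $x=f(x+\sigma(x))=0$. The same holds for $f'$. Thus $pA(1-p)=0$, and applying $\sigma$ gives $(1-p)Ap=0$. So $p$ is central.

If the division algebra $fAf$ were larger than $\R f$, it would contain an element $x$ with $x^2=-f$. This would give $(x+\sigma(x))^2+p^2=0$. Hence $fAf=\R f$ and $f'Af'=\R f'$, and by Wedderburn's theorem $pA$ is $\R\times\R$ or $\Mat_2(\R)$. For symmetric $s\in pA$, the elements $fsf'$ and $f'sf$ are symmetric with square zero, so $s=fsf+\sigma(fsf)\in\R p$. For non-scalar $x\in pA$, the identity $x^2-(x+\sigma(x))x+\sigma(x)x=0$ therefore has scalar coefficients, and is the characteristic equation of $x$. Thus $\sigma(x)=\Tr(x)-x$ on $pA$, contrary to our hypothesis.
\end{proof}

Let $\tr(a)$ be the trace of left multiplication by $a$ on $A$. It is positive on nonzero idempotents.

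\begin{prop}\label{prop:trace}
If $a\in A$ is nonzero, then $\tr(\sigma(a)a)>0$.
\end{prop}

\begin{proof}
Let $s$ be symmetric. By the Hermitian condition, the commutative algebra $\R[s]\subset A^\sigma$ has no nonzero nilpotents and no factor $\CC$. So $s=\sum\lambda_mp_m$ with $\lambda_m\in\R$ and nonzero orthogonal idempotents $p_m\in\R[s]$. In particular $\tr(s^2)>0$ if $s\neq0$.

Let $\sigma(k)=-k\neq0$, and decompose $k^2=\sum\lambda_mp_m$ in this way. The $p_m$ commute with $k$. If $\lambda_m>0$, then $b=(\sqrt{\lambda_m}+k)p_m$ satisfies $b+\sigma(b)\neq0$ and $\sigma(b)b=(\lambda_m-k^2)p_m=0$, against Lemma~\ref{lem:proper}. So all $\lambda_m\leq0$. The same lemma gives $k^2\neq0$, whence $\tr(k^2)<0$.

Finally, write $a=s+k$ with $\sigma(s)=s$ and $\sigma(k)=-k$. Then $\tr(\sigma(a)a)=\tr(s^2)-\tr(k^2)>0$.
\end{proof}

\subsection{Positive matrices}

By Proposition~\ref{prop:trace}, $\tr(\sigma(a)b+\sigma(b)a)$ is a scalar product on $A$. Left multiplications by an element and by its $\sigma$-image are adjoint for it. Tensor it with the standard scalar product of $\CC$ or $\HH$, choose an orthonormal basis of $B$, and let $B$ act on itself from the left. \emph{This makes $B$ an algebra of real $N\times N$ matrices in which $*$ is the transposition.}

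Elements of $B^2$ and $\Mat_2(B)$ become real matrices of sizes $2N\times N$ and $2N\times2N$, and $*$ is still the transposition. We write $m>0$, respectively $m\geq0$, if $m=m^*$ is positive definite, respectively semidefinite. Inverses and positive square roots are polynomials in the given matrix, so they stay in any unital subalgebra containing it. Hence
\[R_+=\{r\in R\mid r>0\},\qquad B_+=\{b\in B\mid b>0\},\]
and these are proper convex cones. A regular vector $v$ is a real matrix of rank $N$, so $v^*Pv>0$ whenever $P>0$. In particular $v^*v>0$.

\begin{lemma}\label{lem:inner}
For $P\in\Mat_2(R)$, the form $(Px)^*y$ is an inner product on $R^2$ if and only if $P>0$.
\end{lemma}

\begin{proof}
We have just seen that $P>0$ is sufficient. Conversely, an inner product has $P=P^*=\smtrx{a}{b}{b^*}{d}$ with $a>0$. Put $n=\smtrx{1}{-a^{-1}b}{0}{1}$. Then $n^*Pn$ is diagonal, and its diagonal entries are positive because the columns of $n$ are regular.
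\end{proof}

\section{The symplectic group and its isotropic lines}\label{sec:groups}

\subsection{Maximal compact subgroup}

The \emph{standard structure} $J_0(x)=\Omega\tau(x)$ satisfies
\begin{equation}\label{eq:J0}
\omega(J_0x,y)=x^*y\qquad(x,y\in R^2).
\end{equation}
Put $\theta(m)=J_0^{-1}mJ_0=\Omega^{-1}\tau(m)\Omega$. This automorphism of $\Mat_2(R)$ commutes with $*$, so it preserves positivity and commutes with positive square roots. By \eqref{eq:J0} we have $\omega(gJ_0x,gy)=x^*\theta(g)^*gy$. Therefore
\begin{equation}\label{eq:G}
G=\{g\in\Mat_2(R)^\times\mid\theta(g)=(g^*)^{-1}\}.
\end{equation}

\begin{prop}\label{prop:polar}
The map $gK\mapsto gg^*$ is a homeomorphism from $G/K$ onto $G_+=\{P\in G\mid P>0\}$. The subgroup $K$ is maximal compact.
\end{prop}

\begin{proof}
By \eqref{eq:G}, $G$ is closed under $*$ and $G_+$ is closed under square roots. Thus $(gg^*)^{-1/2}g\in K$ for $g\in G$, and $P\mapsto P^{1/2}K$ is a continuous inverse.

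The group $K$ is a closed group of orthogonal matrices, so it is compact. A compact subgroup containing $K$ and $g$ contains the positive matrix $(gg^*)^{1/2}$. The integer powers of this matrix are then bounded. So it equals $1$, and $g\in K$.
\end{proof}

\subsection{Isotropic lines}

Two generators of a line differ by an invertible right factor. We give spaces of lines the quotient topology from the regular vectors.

\begin{prop}\label{prop:lines}
The group $K$ acts transitively on $\PP(\Is(\omega))$. In particular, this space is compact.
\end{prop}

\begin{proof}
Let $x\in R^2$ be regular with $\omega(x,x)=0$. Replacing $x$ by $x(x^*x)^{-1/2}$, we may assume $x^*x=1$. Then $(J_0x)^*J_0x=\tau(x^*x)=1$, and $(J_0x)^*x=-\omega(x,x)=0$ by \eqref{eq:J0}. So the matrix $k$ with columns $J_0x,x$ satisfies $k^*k=1$. It commutes with $J_0$, as one sees on the two standard basis vectors. By \eqref{eq:G}, $k\in K$, and $k(0,1)^T=x$.
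\end{proof}

\section{Models for the symmetric space}\label{sec:models}

\subsection{Complex and quaternionic structures model}

\begin{prop}\label{prop:C}
The map $gK\mapsto gJ_0g^{-1}$ is a homeomorphism from $G/K$ onto $\mathfrak C$.
\end{prop}

\begin{proof}
The additive maps with $J(xr)=J(x)\tau(r)$ are the maps $J=J_0P$ with $P\in\Mat_2(R)$. They satisfy $\omega(Jx,y)=(Px)^*y$ and $J^2=-\theta(P)P$. By Lemma~\ref{lem:inner} and \eqref{eq:G}, this gives $\mathfrak C=J_0G_+$. Since $gJ_0g^{-1}=J_0(gg^*)^{-1}$, Proposition~\ref{prop:polar} applies.
\end{proof}

\subsection{Upper half-space model}

The form $h$ satisfies $h(w,v)=h(v,w)^*$. It is preserved by $G$, because $g^*e\Omega g=e\sigma(g)^T\Omega g$ by \eqref{eq:rules}. So $G$ acts continuously on $\mathfrak P$ and on the larger space
\[
\overline{\mathfrak P}=\{vB\mid v\in B^2\text{ regular},\ \omega(v,v)=0,\ h(v,v)\geq0\}.
\]
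The conditions defining these spaces do not depend on the generator $v$. The \emph{affine chart} $z\mapsto(z,1)^TB$ is a homeomorphism from $B$ onto the set of lines $vB$ with $v_2$ invertible. Its inverse is $vB\mapsto v_1v_2^{-1}$.

\begin{prop}\label{prop:U}
The affine chart maps $\mathfrak U$ homeomorphically onto $\mathfrak P$.
\end{prop}

\begin{proof}
We have $h(v,v)=v_1^*ev_2-v_2^*ev_1$. If $\xi\in\R^N$ and $v_2\xi=0$, then $\xi^Th(v,v)\xi=0$. So $h(v,v)>0$ forces $v_2$ to be invertible, and $\mathfrak P$ lies in the chart.

Let $v=(z,1)^T$ and $z=x+ye$ with $x,y\in R$. Then $\omega(v,v)=\sigma(z)-z$ and $\sigma(z)=\sigma(x)+y^*e$. Thus $\omega(v,v)=0$ exactly when $\sigma(x)=x$ and $y^*=y$. In that case $x^*e=ex$, and
\[h(v,v)=(x^*-ey)e-e(x+ye)=2e^*ye.\]
This is positive if and only if $y$ is.
\end{proof}

In particular $G$ acts on $\mathfrak U$ by $g\cdot z=(g_{11}z+g_{12})(g_{21}z+g_{22})^{-1}$. The inverse exists because $\mathfrak P$ is $G$-invariant and lies in the chart.

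\subsection{Projective model}

For $J\in\mathfrak C$, let $\Gamma(J)=\{x+J(x)e\mid x\in R^2\}$ be its graph in $B^2=R^2\oplus R^2e$. This is the eigenline attached to $J$ in \cite{ABRRW}.

\begin{prop}\label{prop:P}
The map $\Gamma$ is an equivariant homeomorphism from $\mathfrak C$ onto $\mathfrak P$.
\end{prop}

\begin{proof}
For $z=x+ye\in\mathfrak U$, put $a=y^{1/2}$ and
\[g_z=\mtrx{1}{x}{0}{1}\mtrx{a}{0}{0}{\sigma(a)^{-1}}\in G.\]
Then $g_z\cdot e=x+ae\sigma(a)=x+aa^*e=z$. So $\mathfrak P$ is the orbit of $\ell_0=(e,1)^TB$.

A map is determined by its graph, so $\Gamma$ is injective. Clearly $\Gamma(gJg^{-1})=g\Gamma(J)$. Moreover $\Gamma(J_0)=\ell_0$, because $u+J_0(u)e=(e,1)^T(u_2-\tau(u_1)e)$ for $u\in R^2$. Hence $\Gamma$ is a bijection from the orbit $\mathfrak C$ of $J_0$ onto the orbit $\mathfrak P$ of $\ell_0$. Under the identification $\mathfrak C=G/K$ it is the continuous map $gK\mapsto g\ell_0$, with continuous inverse $(z,1)^TB\mapsto g_zK$.
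\end{proof}

\subsection{Precompact model and compactification}

Since $*$ is the transposition, $\mathring D$ is the open unit ball of $B^\sigma$ for the operator norm. Its closure is the compact ball $D=\{c\in B^\sigma\mid1-c^*c\geq0\}$. Put $T=\frac1{\sqrt2}\smtrx{1}{e}{e}{1}$.

\begin{prop}\label{prop:D}
The map $c\mapsto T(c,1)^TB$ is a homeomorphism from $D$ onto $\overline{\mathfrak P}$, and it maps $\mathring D$ onto $\mathfrak P$.
\end{prop}

\begin{proof}
Multiplying matrices over the field $\R[e]$ gives
\[T^*T=1,\qquad\sigma(T)^T\Omega T=\Omega,\qquad T^*e\Omega T=\diag(-1,1).\]
Let $vB\in\overline{\mathfrak P}$ and write $v=Tw$. Then $2w_2^*w_2=v^*v+h(v,v)>0$, so $w_2$ is invertible. Hence $T^{-1}\overline{\mathfrak P}$ lies in the affine chart. It remains to note that $v=T(c,1)^T$ has $\omega(v,v)=\sigma(c)-c$ and $h(v,v)=1-c^*c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
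Maximal compactness is Proposition~\ref{prop:polar}. Propositions~\ref{prop:C}--\ref{prop:D} give the four models and the maps between them. They also identify $D$ with $\overline{\mathfrak P}$, so $G$ acts continuously on $D$, with $g$ acting by the M\"obius transformation of $T^{-1}gT$.

If $xR\in\PP(\Is(\omega))$, then $h(x,x)=e\omega(x,x)=0$, so $xB\in\overline{\mathfrak P}\setminus\mathfrak P$. The map $xR\mapsto xB$ is continuous and equivariant, and it is injective because $xB\cap R^2=xR$. By Proposition~\ref{prop:lines} its domain is a single compact orbit. It is therefore a homeomorphism onto a closed orbit.
\end{proof}

\appendix

\section{Split factors and closed orbits}\label{app:sharp}

\subsection{Algebras with a split factor}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
Let $p$ be the unit of a split factor, and let $k$ be the element $\diag(1,-1)$ of that factor. Then $\sigma(k)=-k$ and $k^2=p$. The matrices $\exp(tk)\Id$, $t\in\R$, form an unbounded subgroup of $K$. The element $ik\in B$ is $*$-fixed, and for $t>1$
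\[1-(tp)^*(tp)=1-t^2p=\bigl(1-p+\sqrt{t^2-1}\,ik\bigr)^2.\]
This element is invertible, so it lies in $B_+$. Thus $tp\in\mathring D$ for all $t>1$.
\end{proof}

\subsection{Uniqueness of the closed orbit}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
Let $Z\subset\overline{\mathfrak P}$ be a closed orbit. It is compact, hence also closed in the Grassmannian of real $N$-dimensional subspaces of $B^2$. Take $\ell'\in Z$. As $t\to0$, the subspaces $\diag(t,t^{-1})\ell'\in Z$ converge to
\[\ell=\{(a,0)^T\in\ell'\}\oplus\{(0,w_2)^T\mid w\in\ell'\}.\]
So $\ell\in Z$; write $\ell=vB$. This line is stable under $\diag(1,-1)$, which changes the sign of $h$. Since $h(w,w)\geq0$ for all $w\in\ell$, it follows that $h(v,v)=0$.

The map $h(v,\cdot)\colon B^2\to B$ is onto, because $h(v,e\Omega v)=v^*v$ is invertible. By dimension, its kernel is $\ell$. If $x+ye\in\ell$ with $x,y\in R^2$, then \eqref{eq:rules} gives
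\[h(x-ye,v)=e\,\omega(x+ye,v)=0.\]
Hence $x-ye\in\ell$, and so $x,y\in\ell$. This proves $\ell=L\oplus Le$ for the $R$-module $L=\ell\cap R^2$.

Suppose that we are in the real case, or that the center of $A$ is a product of copies of $\R$. Then every central idempotent $p$ of $R$ lies in $A$ and commutes with $e$. From $\ell p\cong Bp$ we get $\dim Lp=\dim Rp$. These dimensions determine a module over the semisimple algebra $R$. So $L$ and any complementary submodule in $R^2$ are both isomorphic to $R$. Thus $L=xR$ with $x$ regular, $\ell=xB$, and $Z=\PP(\Is(\omega))$.

Suppose instead that we are in the complex case and the center of $A$ has a factor $\CC$. Then $R$ has a central idempotent $p\neq0$ with $p\tau(p)=0$. Being a normal idempotent matrix, $p$ is $*$-fixed, so $\sigma(p)=\tau(p)$. The symmetric central idempotent $p+\tau(p)\in A$ decomposes $A$, $G$, $D$ and $\PP(\Is(\omega))$ as products. A product of closed orbits is a closed orbit, so we may assume $p+\tau(p)=1$.

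The vector $v=(pe,p)^T$ satisfies $pv=v$ and $vv^*=p\Id$, so $vB=pB^2$. It is regular, because $evB=\tau(p)B^2$ is a complement. Both $\omega$ and $h$ vanish on $pB^2$, since $\sigma(p)p=0$ and $pep=0$. Thus $pB^2\in\overline{\mathfrak P}$, and $G$ fixes this point because $p$ is central in $R$. It is a closed orbit different from $\PP(\Is(\omega))$, which has more than one point.
\end{proof}

\end{document}
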